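\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}

\def\SG{{\mathfrak S}}
\def\Abs{{\rm Abs}}
\def\rk{{\rm rk}}
\def\pr{{\rm pr}}

\title[Lagrange inversion and shellability of absolute orders]
{Lagrange inversion, Kreweras complements\\ and the shellability of absolute orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a vertex
decomposition of the absolute orders of the symmetric and hyperoctahedral
groups, and determine the irreducible finite Coxeter groups whose absolute
order is shellable. We also show that the ideal generated by the Coxeter
elements of $D_4$ is not Cohen--Macaulay. This answers two questions of
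Reiner. The method also shows that all intervals of the absolute order of
$GL_n({\mathbb F}_q)$ are shellable.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finite Coxeter group, and let $\ell(w)$ be the least number of
reflections, simple or not, whose product is $w$. The \emph{absolute order}
$\Abs(W)$ is defined by
\begin{equation}\label{eq:abs}
u\le w\iff \ell(u)+\ell(u^{-1}w)=\ell(w),
\end{equation}
and $u^{-1}w$ is then called the \emph{Kreweras complement} of $u$ in $w$.
The topology of this poset can be studied at three scales:
\begin{enumerate}[label=(\roman*)]
\item the interval $[e,c]$ below a Coxeter element $c$, which is the lattice
of noncrossing partitions of type $W$;
\item the \emph{Coxeter ideal} $J(W)$, which is the union of the intervals
$[e,c]$ over the conjugacy class of Coxeter elements;
\item the whole of $\Abs(W)$.
\end{enumerate}

The lattices in (i) are shellable \cite{Bj,ABW}. In 2005, Reiner asked whether
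$\Abs(W)$ is shellable in types $A$ and $B$. Since this fails for $D_4$, he
also asked whether $J(W)$ is Cohen--Macaulay, or even shellable, for every $W$
(see \cite[Problem 3.1]{AIM} and the introductions of \cite{AK,Ka}).

The best results known to us are the following. Athanasiadis and Kallipoliti
\cite{AK} proved that $\Abs(\SG_n)$ is homotopy Cohen--Macaulay. Kallipoliti
\cite{Ka} proved the same for $J(B_n)$, and showed that the closed intervals
of $\Abs(B_n)$ are shellable. This left open the shellability of
$\Abs(\SG_n)$ and $J(B_n)$, even the Cohen--Macaulay property of $\Abs(B_n)$,
and the second question. We answer both questions.

\begin{theorem}\label{th:class}
For an irreducible finite Coxeter group $W$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\Abs(W)$ is vertex decomposable;
\item $\Abs(W)$ is shellable;
\item $\Abs(W)$ is Cohen--Macaulay over some field;
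\item $W$ is of type $A_n$, $B_n$ or $I_2(m)$.
\end{enumerate}
\end{theorem}

The main implication is (d)$\Rightarrow$(a). We prove it more generally for
the group $G(d,1,n)$ of $n\times n$ monomial matrices whose nonzero entries
are $d$th roots of unity. This is $\SG_n$ for $d=1$ and $B_n$ for $d=2$.

\begin{definition}
A cycle of $w\in G(d,1,n)$ is \emph{neutral} if the product of its entries is
$1$, and \emph{charged} otherwise. For $0\le k\le\infty$, let $P_{n,k}$ be the
set of elements with at most $k$ charged cycles, ordered by \eqref{eq:abs}.
When $d=1$, we always take $k=0$.
\end{definition}

\begin{theorem}\label{th:vd}
For every $u\in P_{n,k}$, the poset $\{w\in P_{n,k}: w>u\}$ is pure and vertex
decomposable. In particular, $\Abs(\SG_n)$, $\Abs(B_n)$ and $J(B_n)$ are
shellable.
\end{theorem}

The answer to the second question is negative, although all closed intervals
of $J(W)$ are shellable.

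\begin{theorem}\label{th:d4}
The order complex of $J(D_4)\setminus\{e\}$ has dimension $3$, and its second
rational homology group is nonzero. Hence $J(D_4)$ is not Cohen--Macaulay over
any field.
\end{theorem}

Our approach has a parallel in the work of Novelli and Thibon \cite{NT} on the
incidence algebra of noncrossing partitions. They give up the cyclic symmetry,
and rebuild a partition together with its Kreweras complement from a first
letter. The Lagrange series $g$ is accordingly taken in noncommuting variables,
so that its functional equation is a recursion on words. In particular, the
series $\gamma=g(-A)$, which governs the antipode, satisfies the
cancellation-free recursion
\begin{equation}\label{eq:gamma}
\gamma=1+\sum_{j\ge1}y_j\gamma^{j+1},\qquad y_j=-S_j(A).
\end{equation}
The same recursion appears in our vertex decomposition. We fix a letter $p$, and
remove it from the Kreweras complement $u^{-1}w$ for all $w>u$ at once. The
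term $1$ of \eqref{eq:gamma} then becomes a subcomplex, and the other terms
come from the links of the vertices which have to be added to it. This also
counts the spheres.

\begin{theorem}\label{th:count}
{\rm (a)} If $u\in\SG_n$ has cycle type $\lambda$, the poset $\{w>u\}$ is
homotopy equivalent to a wedge of $\beta_\lambda$ spheres of top dimension,
where, for commuting $y_j$,
\begin{equation}\label{eq:gfA}
\sum_{\lambda\ne\emptyset}\beta_\lambda\,
\frac{y_{\lambda_1}y_{\lambda_2}\cdots}{z_\lambda}
=1-\gamma\exp\Big(-\sum_{j\ge1}\frac{j+1}{j}\,y_j\gamma^j\Big).
\end{equation}
{\rm (b)} For $d\ge2$, the poset $G(d,1,n)\setminus\{e\}$ is homotopy
equivalent to a wedge of $b_n$ spheres of dimension $n-1$, where
\begin{equation}\label{eq:gfB}
\sum_{n\ge0}b_n\frac{s^n}{n!}
=\exp\sum_{n\ge1}\big((d-1)4^{n-1}-C_{n-1}\big)\,d^{n-1}\frac{s^n}{n}.
\end{equation}
\end{theorem}

Here $z_\lambda$ is the order of the centralizer of $u$, and the $C_n$ are the
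Catalan numbers. The case $\lambda=1^n$ of (a) is the formula for the Euler
characteristic obtained in \cite{AK}.

\medskip
{\footnotesize
For example, $\beta_{1^n}=2,16,192,3008$ for $n=3,4,5,6$. For $B_2,B_3,B_4$ we
find $6$, $112$ and $2940$ spheres. The first of these values can be seen
directly, as $B_2\setminus\{e\}$ is the complete bipartite graph $K_{4,3}$.
}

\subsection*{Byproducts}
Huang, Lewis and Reiner \cite{HLR} studied the interval below a Singer cycle
of $GL_n({\mathbb F}_q)$ as a $q$-analogue of the lattice of noncrossing
partitions, and asked whether it is Cohen--Macaulay or shellable. Treating
again an element together with its complement, we obtain a positive answer for
all intervals.

\begin{theorem}\label{th:gl}
Every interval of the absolute order of $GL_n({\mathbb F}_q)$ is vertex
decomposable.
\end{theorem}

Charney's split building, which is Cohen--Macaulay by \cite{Ch}, occurs among
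the open intervals. It is therefore shellable over every finite field.

\section{Background}

\subsection{Vertex decomposable posets}

A finite simplicial complex is \emph{vertex decomposable of dimension $m$} if
it is an $m$-simplex, or if it has a vertex whose deletion and link are vertex
decomposable of dimensions $m$ and $m-1$ respectively. The complex
$\{\emptyset\}$ is the simplex of dimension $-1$. Such a complex is pure and
shellable, and a join of such complexes is vertex decomposable \cite{PB}. In
particular, it is Cohen--Macaulay and has the homotopy type of a wedge of
$m$-spheres. Let $\beta$ be the number of these spheres. Taking Euler
characteristics, we see that $\beta$ is multiplicative on joins, and that
$\beta=\beta({\rm deletion})+\beta({\rm link})$ in the above definition.

We say that a poset is \emph{$h$-decomposable} if its order complex is vertex
decomposable of dimension $h-1$. The empty poset is $0$-decomposable, with
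$\beta=1$. Adding a least or a greatest element to an $h$-decomposable poset
gives a cone, which is $(h+1)$-decomposable with $\beta=0$.

\begin{lemma}\label{lem:glue}
Let $Z$ be an $h$-decomposable induced subposet of a finite poset $Q$. Assume
that for each $w\in Q\setminus Z$, there are $i,j$ with $i+j=h-1$ such that
$Z_{<w}$ is $i$-decomposable and $Q_{>w}$ is $j$-decomposable. Then $Q$ is
$h$-decomposable, and
\begin{equation}
\beta(Q)=\beta(Z)+\sum_{w\in Q\setminus Z}\beta(Z_{<w})\,\beta(Q_{>w}).
\end{equation}
The same holds with the order reversed.
\end{lemma}

\begin{proof}
Add the elements of $Q\setminus Z$ one at a time, going down a linear
extension. When $w$ is added, all the elements above it are present, and those
present below it are in $Z$. Its link is thus the join of $Z_{<w}$ and
$Q_{>w}$, and its deletion is the previous complex.
\end{proof}

\subsection{The absolute order}

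For an invertible linear map $w$, let $M(w)$ be the image of $w-1$. In all the
groups of this paper, $\ell(w)=\dim M(w)$. This is Carter's lemma for Coxeter
groups \cite[Section 2.4]{Ar}, it is proved in \cite{HLR} for $GL_n$, and it
follows from Lemma \ref{lem:insert} below for $G(d,1,n)$. The absolute order
is graded by $\ell$, and if $w$ covers $u$, then $wu^{-1}$ is a reflection. We
use the following standard facts \cite{Ar,HLR}.
\begin{enumerate}[label=(F\arabic*)]
\item The map $v\mapsto u^{-1}v$ is an isomorphism from $[u,w]$ onto
$[e,u^{-1}w]$.
\item The map $v\mapsto v^{-1}w$ is an anti-automorphism of $[e,w]$.
\item If $u\le w$, then $M(w)=M(u)\oplus M(u^{-1}w)$, and every vector fixed
by $w$ is fixed by $u$.
\end{enumerate}

\section{Vertex decomposition of the absolute order}

\subsection{Inserting and removing a letter}

The group $G=G(d,1,n)$ permutes the set $\Omega$ of vectors $\zeta e_i$ with
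$\zeta^d=1$, which we call \emph{letters}. The dimension $\ell(w)$ of $M(w)$
is $n$ minus the number of neutral cycles of $w$.

For distinct letters $p,x$, there is a unique reflection $t_{p,x}\in G$
sending $p$ to $x$. It is diagonal if $p$ and $x$ are proportional, and
exchanges them otherwise. Let $H\simeq G(d,1,n-1)$ be the stabilizer of $p$.
The elements sending $p$ to $x$ form the coset $t_{p,x}H$. The resulting
projection of $G$ onto $H$ is the one used in \cite{Ka}.

\begin{lemma}\label{lem:insert}
Let $t=t_{p,x}$ and $v,v'\in H$.
\begin{enumerate}[label=(\alph*)]
\item We have $\ell(tv)=\ell(v)+1$. If $x$ is not proportional to $p$, then
$tv$ and $v$ have the same number of charged cycles.
\item The relations $v'\le v$, $v'\le tv$ and $tv'\le tv$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $x$ is proportional to $p$, multiplication by $t$ turns the fixed
letter $p$ into a charged cycle. Otherwise, it inserts $p$ just before $x$ in
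the cycle of $x$, and the product of the entries of this cycle does not
change. In both cases, one neutral cycle is lost.

(b) By (a) and invariance under conjugation,
\begin{equation}
\ell(v'^{-1}tv)=\ell(tvv'^{-1})=\ell(v'^{-1}v)+1.
\end{equation}
Moreover $(tv')^{-1}tv=v'^{-1}v$. So \eqref{eq:abs} gives the same equation in
the three cases.
\end{proof}

We now apply this to the Kreweras complement.

\begin{lemma}\label{lem:krew}
Let $u<w$ and $u(p)\ne w(p)$. The elements $v\in[u,w]$ such that $v(p)=u(p)$
form an interval $[u,w']$, with $\ell(w')=\ell(w)-1$.
\end{lemma}

\begin{proof}
The complement $u^{-1}w$ moves $p$, so that $u^{-1}w=t_{p,x}v_0$ for some
$x\neq p$ and $v_0\in H$. Under (F1), our set corresponds to
$H\cap[e,t_{p,x}v_0]$, which is $[e,v_0]$ by Lemma \ref{lem:insert} and (F3).
We take $w'=uv_0$.
\end{proof}

We write $L_p(u,w)$ for the half-open interval $(u,w']$.

\subsection{Intervals}

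\begin{proposition}\label{prop:int}
Let $u<w$ and $m=\ell(w)-\ell(u)$. The open interval $(u,w)$ is
$(m-1)$-decomposable. If $u(p)\ne w(p)$, so is $L_p(u,w)$, and
$\beta(L_p(u,w))$ is $1$ if $m=1$ and $0$ otherwise.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=1$ both posets are empty. For $m>1$,
$L_p(u,w)$ is a cone over $(u,w')$, which gives the assertions about it.

Now choose $p$ with $u(p)\ne w(p)$, and apply Lemma \ref{lem:glue} to
$Q=(u,w)$ and $Z=L_p(u,w)$. For $v\in Q\setminus Z$, we have $Z_{<v}=L_p(u,v)$
and $Q_{>v}=(v,w)$. By induction we can take $i=\ell(v)-\ell(u)-1$ and
$j=\ell(w)-\ell(v)-1$, whose sum is $m-2$.
\end{proof}

We also need to allow two values at $p$.

\begin{proposition}\label{prop:two}
Let $u<w$ and $m=\ell(w)-\ell(u)$. Assume that $u(p)=p$, $x\ne p$ and
$w(p)\notin\{p,x\}$. Then
\begin{equation}
Y=\{v\in(u,w): v(p)\in\{p,x\}\}
\end{equation}
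is $(m-1)$-decomposable. Moreover, $\beta(Y)=1$ if $w$ covers $u$ or
$t_{p,x}u$, and $\beta(Y)=0$ otherwise.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:glue} to $Q=Y$ and $Z=L_p(u,w)$. If $v\in Y\setminus Z$,
then $v(p)=x$ and $Z_{<v}=L_p(u,v)$. By (F3), no element above $v$ fixes $p$,
so that $Y_{>v}=L_p(v,w)$. By Proposition \ref{prop:int}, the hypothesis holds
with the same $i,j$ as above. A vertex $v$ contributes to $\beta(Y)$ if and
only if it covers $u$ and is covered by $w$. The only cover of $u$ sending $p$
to $x$ is $t_{p,x}u$.
\end{proof}

\subsection{Proof of Theorem \ref{th:vd}}

Let $P=P_{n,k}$. If $w$ covers $v$ in $G$, then $v$ has one more neutral cycle
than $w$, and at most one more cycle in total. Hence $P$ is an order ideal of
$G$, and its intervals are intervals of $G$. Put $r=n-1$ if $k=0$, and $r=n$
otherwise. We claim that
\begin{equation}\label{eq:claim}
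P_{>u}\ \text{is $(r-\ell(u))$-decomposable for all $u\in P$.}
\end{equation}
We argue by induction on $n$, and for fixed $n$ by descending induction on
$\ell(u)$. For $n\le1$ the claim is clear: $P_{>u}$ is empty if $\ell(u)=r$,
and is a nonempty antichain otherwise.

Call a pair $(p,x)$ of distinct letters \emph{admissible} if they are not
proportional, or if $k=\infty$. Put then $t=t_{p,x}$ and $P'=P\cap H\simeq
P_{n-1,k}$, for which $r$ is replaced by $r-1$. By Lemma \ref{lem:insert},
$v\mapsto tv$ is an isomorphism from $P'$ onto $\{w\in P:w(p)=x\}$. Let
$Q=P_{>u}$ and $h=r-\ell(u)$.

\subsubsection{The case where $u(p)=x$ for an admissible pair}
Write $u=tu_0$, and let
\begin{equation}
Z=\{w\in Q:w(p)=x\}\simeq P'_{>u_0}.
\end{equation}
As $\ell(u_0)=\ell(u)-1$, this poset is $h$-decomposable by induction on $n$.
For $w\in Q\setminus Z$, the poset $Z_{<w}=L_p(u,w)$ is
$(\ell(w)-\ell(u)-1)$-decomposable, and $Q_{>w}=P_{>w}$ is
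$(r-\ell(w))$-decomposable by descending induction. Lemma \ref{lem:glue}
yields \eqref{eq:claim}, together with
\begin{equation}\label{eq:R1}
\beta(P_{>u})=\beta(P'_{>u_0})
+\sum_{\substack{w\gtrdot u\\ w(p)\ne x}}\beta(P_{>w}).
\end{equation}
Here and below, $\gtrdot$ is the covering relation of $P$.

\subsubsection{The case where $u(p)=p$ for an admissible pair}
Let $Z=Z_0\sqcup Z_1$, where $Z_0$ and $Z_1$ consist of the elements of $Q$
sending $p$ to $p$ and to $x$ respectively. By Lemma \ref{lem:insert},
$Z_0=P'_{>u}$ and $Z_1=tP'_{\ge u}$. Thus $Z_1$ is a cone, and is
$h$-decomposable.

For $v\in Z_0$, the poset $Z_{<v}=(u,v)$ is
$(\ell(v)-\ell(u)-1)$-decomposable, and $(Z_1)_{>v}=tP'_{\ge v}$ is an
$(r-\ell(v))$-decomposable cone. By Lemma \ref{lem:glue} for the reversed
order, $Z$ is $h$-decomposable and $\beta(Z)=0$.

Finally, for $w\in Q\setminus Z$, $Z_{<w}$ is the poset $Y$ of Proposition
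\ref{prop:two}, and $Q_{>w}=P_{>w}$ is $(r-\ell(w))$-decomposable. A second
application of Lemma \ref{lem:glue} yields \eqref{eq:claim}, together with
\begin{equation}\label{eq:R2}
\beta(P_{>u})=\sum_{\substack{w\gtrdot u\\ w(p)\notin\{p,x\}}}\beta(P_{>w})
+\sum_{\substack{w\gtrdot tu\\ w(p)\ne x}}\beta(P_{>w}).
\end{equation}

\subsubsection{Conclusion of the proof}
If $n\ge2$ and neither case applies, then $u$ is diagonal and fixes no letter.
So $\ell(u)=n=r$ and $Q$ is empty. This proves \eqref{eq:claim}.

The poset $P$ is a cone over $P_{>e}$, so it is pure and vertex decomposable.
For $d=1$ it is $\Abs(\SG_n)$, and for $d=2$, $k=\infty$ it is $\Abs(B_n)$.
For $d=2$, $k=1$, it is an ideal whose maximal elements are the charged
$n$-cycles. These are the Coxeter elements of $B_n$, so that $P=J(B_n)$.
\qed

\medskip
{\footnotesize
For example, take $u=(12)$ in $\SG_4$ and $p=e_1$. Then $Z$ is a copy of
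$\SG_3\setminus\{e\}$, which is a wedge of two circles. The covers of $u$
outside $Z$ are $(132)$ and $(142)$, and each of them lies below three
$4$-cycles. Thus \eqref{eq:R1} reads $\beta_{211}=2+2+2$.
}

\subsection{Proof of Theorem \ref{th:class}}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are general. Theorem
\ref{th:vd} gives (d)$\Rightarrow$(a) in types $A$ and $B$. In type $I_2(m)$,
$\Abs(W)$ is a cone over the graph $K_{m,m-1}$, and a connected graph is
vertex decomposable (delete a leaf of a spanning tree).

For (c)$\Rightarrow$(d), recall that in a Cohen--Macaulay poset the open
intervals of dimension at least $1$ are connected. Kallipoliti \cite{Ka} found
an interval of $D_4$ which is not Cohen--Macaulay, and the following
observation covers this case and the remaining ones.

\begin{lemma}
Let $W$ have rank $n\ge3$, and let $W'\ne W$ be a reflection subgroup of rank
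$n$. Assume that no hyperplane spanned by roots of $W'$ contains any other
root of $W$. If $w$ is a Coxeter element of $W'$, then $(e,w)$ is
disconnected.
\end{lemma}

\begin{proof}
Let $u\in W'$ with $\ell(u)<n$. Then $M(u)$ lies in a hyperplane spanned by
roots of $W'$. By (F3), any $v\le u$ is a product of reflections whose roots
are in $M(u)$, so that $v\in W'$. Hence $W'\cap(e,w)$ is closed downwards in
$(e,w)$. By (F2) it is also closed upwards, so it is a union of connected
components. Since $\ell(w)=n$, the interval $(e,w)$ contains all the
reflections of $W$, and some but not all of them lie in $W'$.
\end{proof}

The lemma applies in three cases.
\begin{itemize}
\item In $D_4$, take $W'=A_1^4$, with roots $\pm e_1\pm e_2$,
$\pm e_3\pm e_4$. The roots orthogonal to one of these are all in $W'$.
\item In $H_3$, take $W'=A_1^3$, which exists because $-1\in W$. Among the
rank two parabolic subsystems $A_1^2$, $A_2$, $I_2(5)$, only the first one
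contains orthogonal roots.
\item In $F_4$, take $W'=A_2\times A_2$, read off the extended Dynkin diagram.
A hyperplane spanned by its roots contains a subsystem $A_2\times A_1$. The
rank three parabolic subsystems of $F_4$ have type $B_3$, $C_3$ or
$A_2\times A_1$, and the first two have no root orthogonal to an $A_2$.
\end{itemize}
Every irreducible $W$ not listed in (d) has a parabolic subgroup $D_4$, $H_3$
or $F_4$. By (F3), a parabolic subgroup is an order ideal of $\Abs(W)$, so the
disconnected interval is an interval of $\Abs(W)$.
\qed

\section{The Lagrange series and the number of spheres}

We now prove Theorem \ref{th:count} by solving \eqref{eq:R1} and
\eqref{eq:R2}. A cover $w$ of $u$ with $w(p)=y\ne u(p)$ must be equal to
$t_{u(p),y}u$, and this element is a cover if and only if it has fewer neutral
cycles than $u$.

\subsection{Symmetric groups}

Let $p$ lie in a cycle of $u$ of length $a\ge2$, and let $\mu$ be the type of
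the other cycles. The covers in \eqref{eq:R1} correspond to the letters $y$ of
the other cycles, and merge the cycle of $y$ with that of $p$. If $m_j$ is the
multiplicity of $j$ in $\mu$, we get
\begin{equation}\label{eq:recA1}
\beta_{a,\mu}=\beta_{a-1,\mu}+\sum_j jm_j\,\beta_{a+j,\,\mu\setminus j}.
\end{equation}
For $u=e$ and $n\ge2$, \eqref{eq:R2} reads
\begin{equation}\label{eq:recA2}
\beta_{1^n}=(n-2)\big(\beta_{2\,1^{n-2}}+\beta_{3\,1^{n-3}}\big).
\end{equation}
These relations and $\beta_1=1$ determine all the $\beta_\lambda$.

Let $F$ be the left-hand side of \eqref{eq:gfA}, and
$F_a=a\,\partial F/\partial y_a$. Then \eqref{eq:recA1} is equivalent to
\begin{equation}\label{eq:Fa}
F_a=F_{a-1}+\sum_{j\ge1}y_jF_{a+j}\qquad(a\ge2).
\end{equation}
Setting $y_1=s$ and $y_j=0$ for $j>1$, we can write \eqref{eq:recA2} as
\begin{equation}\label{eq:ode}
F_1'=s(F_2'+F_3).
\end{equation}

It remains to check these equations on the right-hand side of \eqref{eq:gfA}.
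Since $\sum_jy_j\gamma^j=1-1/\gamma$, this side is $1-e^{-\xi}$, where
\begin{equation}
\xi=\sum_{j\ge1}\frac{y_j\gamma^j}{j}+1-\frac1\gamma-\log\gamma .
\end{equation}
By \eqref{eq:gamma}, the derivative of this expression with respect to
$\gamma$ is zero. Hence $a\,\partial\xi/\partial y_a=\gamma^a$, and the
candidate for $F_a$ is $\gamma^ae^{-\xi}$, whose constant term is $1$.
Equation \eqref{eq:Fa} is then \eqref{eq:gamma} multiplied by
$\gamma^{a-1}e^{-\xi}$. Equation \eqref{eq:ode} reduces to
$\gamma'=\gamma^2+2s\gamma\gamma'$, which is the derivative of
$\gamma=1+s\gamma^2$. This proves (a).

\begin{note}{\rm
If we iterate \eqref{eq:Fa} without letting the $y_j$ commute, we record the
order in which the other cycles are absorbed by that of $p$. We still obtain
$F_a=\gamma^{a-1}F_1$, where $\gamma$ is now the noncommutative series of
\cite{NT}. Its coefficient of $y_{j_1}\cdots y_{j_m}$ counts the plane trees
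whose internal nodes have arities $j_1+1,\dots,j_m+1$ in prefix order.
}\end{note}

\subsection{Colored permutations}

Let $d\ge2$ and $k=\infty$, and let $b$ be the left-hand side of
\eqref{eq:gfB}. Consider an element $u$ which fixes $m$ basis vectors, and
whose other cycles have total length $a$. We need two kinds of such elements.

Suppose first that all these other cycles are charged, and let $p$ lie in one
of them. The covers in \eqref{eq:R1} come from the $dm$ fixed letters $y$, and
are of the same kind. By induction, $\beta(P_{>u})$ depends only on $a$ and
$m$. Let $U_a$ be its exponential generating series with respect to $m$.

Suppose next that they consist of a single neutral cycle, of length $a\ge2$,
containing $p$, and let $V_a$ be the corresponding series. The $dm$ fixed
letters give neutral cycles of length $a+1$. Among the $da$ other letters,
those giving a cover are the $(d-1)a$ letters outside the $u$-orbit of $p$,
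and these covers are of the first kind.

With $U_0=b$ and $V_1=b'$, we have therefore
\begin{align}
U_a&=U_{a-1}+ds\,U_{a+1}&&(a\ge1),\\
V_a&=V_{a-1}+ds\,V_{a+1}+(d-1)a\,U_a&&(a\ge2),\\
b'&=(d-2)U_1+ds\,(V_2+U_2).\label{eq:last}
\end{align}
The last line is \eqref{eq:R2} for $u=e$, with $x$ proportional to $p$.

Put $\epsilon=\sqrt{1-4ds}$ and $C=2/(1+\epsilon)=\sum_nC_n(ds)^n$, so that
$dsC=(1-\epsilon)/2$. Given $U_0$ and $V_1$, the first two lines have a unique
solution in power series, and substitution shows that it is
\begin{equation}
U_a=C^ab,\qquad
V_a=C^{a-1}b'+\frac{d-1}{2\epsilon}\Big(a^2-1+\frac{a-1}{\epsilon}\Big)C^ab.
\end{equation}
Inserting this in \eqref{eq:last}, we find
\begin{equation}
\frac{b'}{b}
=(d-1)C^2\Big(1+\frac{(1-\epsilon)(1+3\epsilon)}{4\epsilon^2}\Big)-C
=\frac{d-1}{1-4ds}-C.
\end{equation}
Since $b_0=1$, this integrates to \eqref{eq:gfB}.
\qed

\section{The Coxeter ideal in type $D_4$}

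\subsection{Counting chains up to symmetry}

Let $X$ be the order complex of $J(D_4)\setminus\{e\}$. It has dimension $3$.
It is connected, since every Coxeter element lies above every reflection. The
group $\Gamma=B_4$ acts on it by conjugation. We shall compute the Euler
characteristic of the invariant part of its homology, following the general
method of \cite{St}:
\begin{equation}
\chi=\sum_i(-1)^i\dim\tilde H_i(X;{\mathbb Q})^\Gamma .
\end{equation}
If $H_2(X;{\mathbb Q})$ were zero, we would have $\chi\le0$.

An element which stabilizes a chain fixes it pointwise. Hence $\chi$ is the
sum of $(-1)^{|\sigma|-1}$ over the $\Gamma$-orbits of chains $\sigma$,
including the empty one. Sorting chains by their greatest element, we get
\begin{equation}\label{eq:chi}
\chi=-1-\sum_u m(u).
\end{equation}
Here $u$ runs over representatives of the $\Gamma$-classes in
$J(D_4)\setminus\{e\}$, and $m(u)$ is the same alternating sum over the orbits
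of the centralizer $\Gamma_u$ on the chains of $(e,u)$. By Burnside's lemma
and Hall's formula, $m(u)$ is the average over $g\in\Gamma_u$ of the M\"obius
number of the fixed subposet $[e,u]^g$.

\subsection{Proof of Theorem \ref{th:d4}}

Write $[i_1\cdots i_m]$ for the charged cycle
$e_{i_1}\mapsto\cdots\mapsto e_{i_m}\mapsto-e_{i_1}$. The $\Gamma$-classes are
determined by the lengths of the neutral and of the charged cycles, and $D_4$
consists of the elements with an even number of charged cycles. The Coxeter
elements form the class of $c=[123][4]$.

The proper parabolic subgroups of $D_4$ are products of symmetric groups.
So every $u$ with $\ell(u)<4$ is a Coxeter element of one of them, and belongs
to $J(D_4)$. This gives the eight classes of the following table. The third
column is the order of the group induced by $\Gamma_u$ on $[e,u]$.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|l}
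u&\text{type of }[e,u]&\text{order}&m(u)\\ \hline
(12)&A_1&1&-1\\
(123)&A_2&3&(2-1-1)/3=0\\
(12)(34),\ [1][2]&A_1^2&2&(1-1)/2=0\\
{[1][2](34)}&A_1^3&2&(-1+1)/2=0\\
(1234),\ [12][3]&A_3&4&(-5+3-1-1)/4=-1\\
{[123][4]}&D_4&6&(20-10-4)/6=1
\end{array}
\end{equation}
To justify it, recall that the lattice of noncrossing partitions of an
irreducible group of rank $n$, Coxeter number $h$ and exponents $m_i$ has
M\"obius number $(-1)^n\prod_i(h+m_i-1)/(m_i+1)$ \cite{ABW}. This is $2$,
$-5$, $-10$ and $20$ for $A_2$, $A_3$, $B_3$ and $D_4$.

In type $A_2$, the centralizer permutes the three atoms cyclically. In types
$A_1^2$ and $A_1^3$ the interval is Boolean, and the induced group is
generated by the exchange of two atoms. The fixed subposet of this exchange is
Boolean, of rank one less.

In type $A_3$, the two centralizers are $\langle u,-1\rangle$ and
$\langle u,[1][2][3],[4]\rangle$. The generators other than $u$ act trivially
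on $[e,u]$. In both cases we thus have the rotations of the noncrossing
partitions of a square. The quarter turns fix only the two extreme partitions.
The half turn also fixes the antichain
\begin{equation}
13|2|4,\quad 24|1|3,\quad 12|34,\quad 14|23,
\end{equation}
which gives the M\"obius number $3$.

Finally, $\Gamma_c=\langle c\rangle\times\langle[4]\rangle$ has order $12$,
and $c^3=-1$. It acts through a cyclic group of order $6$. An element fixed by
one of the four automorphisms of order $3$ or $6$ commutes with $c$ and lies
in $D_4$, so it is a power $c^j$. One of $j$ and $1-j$ is odd, and the odd
powers of $c$ have length $4$. Hence $c^j\le c$ only for $c^j=e$ or $c$, and
each of these four automorphisms contributes $-1$.

The involution is conjugation by $[4]$. It fixes the elements $v$ and $[4]v$
with $v\in B_3$, and for each $v$ exactly one of these lies in $D_4$. By Lemma
\ref{lem:insert}, it is below $c$ if and only if $v\le[123]$. Such a $v$ has
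at most one charged cycle, and the factor $[4]$ is present exactly when it has
one. This condition is preserved upwards. By Lemma \ref{lem:insert} again, the
fixed subposet is isomorphic to the interval $[e,[123]]$ of $B_3$, and
contributes $-10$.

Substituting \eqref{eq:table} in \eqref{eq:chi}, where type $A_3$ occurs
twice, we obtain
\begin{equation}
\chi=-1-(-1-1-1+1)=1.
\end{equation}
Therefore $H_2(X;{\mathbb Q})\ne0$. By the universal coefficient theorem, the
second homology of $X$ is nonzero over every field.
\qed

\begin{note}{\rm
We do not decide whether $J(W)$ is Cohen--Macaulay for $D_n$ with $n\ge5$ or
for the exceptional groups. Also, Theorem \ref{th:vd} provides shellings, but
we do not claim that they come from an edge labelling.
}\end{note}

\section{Application to the general linear groups}

By (F1), it is enough to prove Theorem \ref{th:gl} for an open interval
$(e,w)$ with $w\ne e$. Let $M=M(w)$.

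\subsection{From elements to pairs of subspaces}

In \cite{NT}, a noncrossing partition is recovered from two compositions, one
read on the partition and one on its complement. Here two subspaces play this
role (compare \cite{HLR}).

\begin{lemma}\label{lem:pairs}
The map $v\mapsto(M(v),M(v^{-1}w))$ is a bijection from $[e,w]$ onto the set of
pairs $(A,B)$ such that $M=A\oplus B=A\oplus wB$. We have $v_1\le v_2$ if and
only if $A_1\subseteq A_2$ and $B_1\supseteq B_2$.
\end{lemma}

\begin{proof}
Let $v\le w$ and $v'=v^{-1}w$. By (F3), $M=A\oplus B$. Let $\pr_A$ and $\pr_B$
be the two projections. Since $w-1=(v-1)v'+(v'-1)$, we have
\begin{equation}\label{eq:vprime}
v'=1+\pr_B\,(w-1).
\end{equation}
Conversely, given $M=A\oplus B$, define $v'$ by \eqref{eq:vprime}. Its kernel
lies in $B$, on which it acts as $\pr_B\,w$. So $v'$ is invertible if and only
if $M=A\oplus wB$. In that case $M(v')=B$, and $v=wv'^{-1}$ satisfies
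$v-1=\pr_A(w-1)v'^{-1}$. Hence $M(v)=A$ and $v\le w$.

If $v_1\le v_2$, the two inclusions follow from (F2) and (F3). If they hold,
then $M=A_1\oplus(A_2\cap B_1)\oplus B_2$, and $\pr_{B_1}-\pr_{B_2}$ is the
projection on the middle summand. Thus
$\ell(v_1^{-1}v_2)=\rk(v_1'-v_2')=\dim A_2-\dim A_1$, so that $v_1\le v_2$.
\end{proof}

\subsection{Rectangular pairs}

To get an induction, we let the two members of the pair vary in spaces of
different dimensions. Let $X,Y$ be finite-dimensional spaces over
${\mathbb F}_q$. Let $f_1,f_2$ be two bilinear forms on $X\times Y$, both of
the maximal rank $m=\min(\dim X,\dim Y)$. We denote by $R(X,Y)$ the set of
pairs $(A,D)$ of nonzero subspaces of $X$ and $Y$ on which both forms are
perfect pairings, ordered by inclusion.

Take $X=M$, $Y=M^*$, $f_1(a,\phi)=\phi(a)$ and $f_2(a,\phi)=\phi(w^{-1}a)$.
By Lemma \ref{lem:pairs}, setting $D=B^\perp$ identifies $(e,w]$ with
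$R(M,M^*)$. Theorem \ref{th:gl} is therefore a consequence of the following
statement. Filtering by a hyperplane, as we do in its proof, is a classical
device for buildings and split buildings (see \cite{Ch}).

\begin{proposition}
The poset $R(X,Y)$ is $m$-decomposable. If $\dim X=\dim Y=m\ge1$, removing its
greatest element leaves an $(m-1)$-decomposable poset.
\end{proposition}

\begin{proof}
We use induction on $\dim X+\dim Y$. For $m=0$ the poset is empty, so by
symmetry we may assume $1\le m=\dim X\le\dim Y$. If $\dim Y>m$, put
$Q=R(X,Y)$ and $h=m$. If $\dim Y=m$, put $Q=R(X,Y)\setminus\{(X,Y)\}$ and
$h=m-1$. It suffices to prove that $Q$ is $h$-decomposable.

Choose a hyperplane $Y'$ of $Y$ such that both forms have rank $h$ on
$X\times Y'$. If $\dim Y=m$, any hyperplane will do. If $\dim Y>m$, the two
forms have nonzero kernels in $Y$, and we need $Y'$ to contain neither of
them. This is possible over any field, since $Y^*$ is not the union of two
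proper subspaces. By induction, $Z=R(X,Y')$ is an $h$-decomposable subposet of
$Q$.

Let $(A,D)\in Q\setminus Z$ and $a=\dim A=\dim D$. Then $D\cap Y'$ is a
hyperplane of $D$, and both forms have rank $a-1$ on $A\times(D\cap Y')$. Hence
\begin{equation}
Z_{<(A,D)}=R(A,D\cap Y')
\end{equation}
is $(a-1)$-decomposable.

For $i=1,2$, taking orthogonals for $f_i$ gives $X=A\oplus D^{\perp_i}$ and
$Y=D\oplus A^{\perp_i}$. The restriction of $f_i$ to
$D^{\perp_i}\times A^{\perp_i}$ thus defines a form $\bar f_i$ of rank $m-a$
on $X/A\times Y/D$. A pair $(A',D')$ containing $(A,D)$ is perfect for $f_i$
if and only if $(A'/A,D'/D)$ is perfect for $\bar f_i$. So $Q_{>(A,D)}$ is
$R(X/A,Y/D)$, with its greatest element removed if $\dim Y=m$. By induction it
is $(h-a)$-decomposable.

As $(a-1)+(h-a)=h-1$, Lemma \ref{lem:glue} applies.
\end{proof}

\end{document}
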